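# A short proof, and the exact range, of the single-realization theorem for the fractional Helmholtz equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Li assert that one realization of the far field of $(-\Delta)^\alpha u-k^{2\alpha}u+qu=f$ determines the covariance and relation strengths of a Gaussian source $f$, and they give two averaging formulas for these strengths. We give a short proof for $\alpha>1/2$, under weaker hypotheses and with uniform convergence. This range cannot be enlarged: for every $\alpha\le 1/2$ allowed in their theorem, the relation formula fails for some smooth real potential. The uniqueness assertion does hold in their whole range, and we prove it by a short deterministic argument.

## 1. Introduction

### Setting

Throughout, $d\in\{1,2,3\}$ and $1/4<\alpha<1$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear, and $\hat f(\xi)=\langle f,e^{-i\xi\cdot x}\rangle$. Let $u^\infty(\theta,k)$, $\theta\in\mathbb S^{d-1}$, be the far-field pattern of the radiating solution of
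$$(-\Delta)^\alpha u-k^{2\alpha}u+qu=f\quad\text{in }\mathbb R^d .$$
We use two hypotheses.

**(H1)** $D$ and $U$ are bounded open sets at positive distance. The deterministic complex potential $q$ vanishes outside $U$. It lies in $L^2$ if $d=1$, and in $L^\infty$ if $d=2,3$.

**(H2)** $f$ is a centered complex Gaussian random distribution supported in $D$. Its covariance and relation operators are defined by
$$\mathbb E\big[\langle\bar f,\varphi\rangle\langle f,\psi\rangle\big]=\langle\mathfrak C^c\varphi,\psi\rangle,\qquad \mathbb E\big[\langle f,\varphi\rangle\langle f,\psi\rangle\big]=\langle\mathfrak C^r\varphi,\psi\rangle .$$
For $\bullet\in\{c,r\}$, the operator $\mathfrak C^\bullet$ is pseudodifferential, with symbol $\sigma^\bullet\in S^{-m}$ satisfying $\sigma^\bullet(x,\xi)=\mu^\bullet(x)|\xi|^{-m}+O(|\xi|^{-m-1})$. Here $\mu^\bullet\in C_c^\infty(D)$ and $m<8\alpha$.

Put $c_1=i/2$, $c_2=e^{i\pi/4}/\sqrt{8\pi}$, $c_3=1/(4\pi)$, and
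$$A_K^c(\theta,\tau)=\frac{\alpha^2}{|c_d|^2K}\int_K^{2K}k^{m+4\alpha-d-1}\,\overline{u^\infty(\theta,k)}\,u^\infty(\theta,k+\tau)\,dk,$$
$$A_K^r(\theta,\tau)=\frac{\alpha^2}{c_d^2\,K}\int_K^{2K}k^{m+4\alpha-d-1}\,u^\infty(-\theta,k)\,u^\infty(\theta,k+\tau)\,dk .$$
The numbers $\alpha^2/|c_d|^2$ and $\alpha^2/c_d^2$ are the constants $C^c_{d,\alpha}$ and $C^r_{d,\alpha}$ of [1].

### The theorem of Li and Li

In [1], the sets $D,U$ are convex, $\mu^c,\mu^r\ge0$, and $q\in H^{N_0}$, with the following parameters.

| $d$ | $\alpha$ | $m$ | $N_0$ |
|---|---|---|---|
| 1 | $(1/4,1)$ | $(3/2-2\alpha,\,1)$ | $0$ |
| 2 | $(1/4,1)$ | $(5/2-2\alpha,\,2)$ | $\lceil 5/2+m-2\alpha\rceil$ |
| 3 | $(3/8,1)$ | $(15/4-2\alpha,\,3)$ | $\lceil 3+m/2\rceil$ |

This is a special case of (H1)–(H2), because $m<d<8\alpha$, and $N_0\ge2$ when $d\ge2$.

Let $n$ be the unit normal of a hyperplane separating $U$ from $D$, pointing towards $D$. The main theorem of [1], Theorem 4.7, asserts that almost surely:

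- **(U)** the far-field data determine $\mu^c$ and $\mu^r$;
- **(C)** $A_K^c(\theta,\tau)\to\widehat{\mu^c}(\tau\theta)$ as $K\to\infty$, for $\theta\cdot n\ge0$ and $\tau\ge0$;
- **(R)** $A_K^r(\theta,\tau)\to\widehat{\mu^r}(\tau\theta)$ as $K\to\infty$, for $\theta\cdot n\ge0$ and $\tau\ge0$.

The other directions are obtained from $\hat\mu(-\xi)=\overline{\hat\mu(\xi)}$, which holds for real $\mu$.

### Results

**Theorem A.** *Assume (H1), (H2) and $\alpha>1/2$. Then $u^\infty$ is defined for all large $k$. On a single event of probability one,*
$$A_K^c(\theta,\tau)\to\widehat{\mu^c}(\tau\theta),\qquad A_K^r(\theta,\tau)\to\widehat{\mu^r}(\tau\theta),$$
*uniformly for $\theta\in\mathbb S^{d-1}$ and bounded $\tau\ge0$. In particular (U), (C) and (R) hold.*

Theorem A needs no convexity, no derivatives of $q$, no lower bound on $m$, and no restriction on $\theta$.

**Theorem B.** *Let $1/4<\alpha<1$, let $D,U$ be convex, and let $q_1,q_2$ satisfy (H1). Let $f_1,f_2$ be any distributions supported in $\overline D$. The far fields of $(f_1,q_1)$ and $(f_2,q_2)$ are defined for all $k>0$ outside a discrete set. If they agree for all $\theta$ and all such $k$ in an open interval, then $f_1=f_2$. Consequently (U) holds in the whole range of [1], with $q$ unknown.*

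**Theorem C.** *Let $1/4<\alpha\le1/2$, assume (H2), and let $n$ be a unit vector.*

*(a) If (H1) holds, $\sup_U x\cdot n<\inf_D x\cdot n$, and $q\in C^2(\mathbb R^d)$ is real, then (C) holds.*

*(b) There are a bounded convex open set $U$ with $\sup_U x\cdot n<\inf_D x\cdot n$ and a real $q\in C_c^\infty(U)$ such that, almost surely,*
$$\lim_{K\to\infty}A_K^r(n,\tau)=\begin{cases}-\widehat{\mu^r}(\tau n),&\alpha=1/2,\\ 0,&\alpha<1/2.\end{cases}$$

Sources with $\widehat{\mu^r}(0)>0$ exist for every $m$. Take $f=\phi\,(1-\Delta)^{-m/4}(2\dot W_1+i\dot W_2)$, with independent real white noises $\dot W_j$ and a real nonzero $\phi\in C_c^\infty(D)$. Then $\mu^c=5\phi^2$ and $\mu^r=3\phi^2$.

Thus, **for each $(d,\alpha,m)$ in the table, the theorem of [1] is true as stated if and only if $\alpha>1/2$.**

For $\alpha\le1/2$ and $d=2,3$ we have $N_0\ge4$, so Theorem C(a) covers every real potential allowed in [1]. We do not decide whether (C), taken alone, holds for $\alpha\le1/2$ when $q$ is non-real, or when $d=1$ and $q\notin C^2$.

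### Earlier work and what is simpler here

Recovery from one realization by frequency averaging goes back to Lassas, Päivärinta and Saksman [2], and was developed further in [3]. For the Schrödinger equation, random sources with an unknown potential were treated in [4], and in [5] without separation of supports. Covariance and relation strengths for classical waves were recovered in [6]. Qiu, Xu and Zhao [7, 8] study the fractional equation with white-noise sources, using ensemble correlations rather than one realization.

The only earlier argument for the present theorem that I know is that of [1]. It uses Fox $H$-function asymptotics, a weighted resolvent estimate, sample-path Sobolev regularity, a three-part splitting of the Born series, and multiple oscillatory integrals treated dimension by dimension. Its resolvent estimate is too strong by almost a factor $k$; see the remark in Section 2.

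We instead use reciprocity to move all the scattering onto a deterministic test function. The normalized far field is then $\langle f,v\rangle$ plus a small term, where $v$ solves the *ordinary* Helmholtz equation near $D$. For every such $v$, the standard deviation of $\langle f,v\rangle$ is $O(k^{-m/2}\|v\|_{L^2})$. So it suffices to show that $v$ is close to a plane wave in $L^2$. For $\alpha>1/2$ this follows from one operator norm bound, in all three dimensions at once.

Sections 2–4 contain the whole proof of Theorem A. It uses no lemma of [1]. The classical tools are Sobolev boundedness of pseudodifferential operators, interior elliptic regularity, two facts about Gaussian moments, and Agmon's Helmholtz estimate, which is also reproved in Lemma 5. Sections 5 and 6 are needed only for $\alpha\le1/2$.

The splitting of the Green function in Section 2 is known. It is Kato's formula [9] with an added residue; see [7, 10]. Lemma 3 is a uniform version of the free averaging result of [3, 6]. The strong effect of the potential on geometrical optics for small $\alpha$ was observed by Covi, de Hoop and Salo [11].

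**Notation.** Fix a bounded open set $V\supset\overline D$ at positive distance from $U$, and a ball $B=\{|x|<r_0\}$ containing $\overline U\cup\overline V$. Write $\|X\|_\Omega=(\mathbb E|X|^2)^{1/2}$. Constants $C$ are deterministic and independent of $k$ and $\theta$.

## 2. The Green function and the far field

Let $\Phi_k$ be the outgoing fundamental solution of $-\Delta-k^2$. For $d=1,2,3$ it equals, respectively,
$$\frac{i}{2k}e^{ik|x|},\qquad \frac i4H_0^{(1)}(k|x|),\qquad \frac{e^{ik|x|}}{4\pi|x|}.$$
Let $k\in\Sigma=\{k\ne0:|\arg k|<\pi/3\}$, and put $\gamma=k^{2-2\alpha}/\alpha$. Non-real $k$ will be needed in Section 5.

On $\mathbb C\setminus(-\infty,0]$, the function $(z^\alpha-k^{2\alpha})^{-1}$ has a single pole, at $z=k^2$, with residue $\gamma$. Cauchy's formula on a keyhole contour gives
$$\frac1{z^\alpha-k^{2\alpha}}=\frac{\gamma}{z-k^2}+\int_0^\infty\frac{\rho_k(t)}{z+t}\,dt,\qquad 
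\rho_k(t)=\frac{\pi^{-1}\sin(\pi\alpha)\,t^\alpha}{(t^\alpha e^{i\pi\alpha}-k^{2\alpha})(t^\alpha e^{-i\pi\alpha}-k^{2\alpha})}.$$
Set $z=|\xi|^2$. For $\operatorname{Im}k>0$, the inverse Fourier transform of $(|\xi|^{2\alpha}-k^{2\alpha})^{-1}$ is therefore
$$G_k=\gamma\Phi_k+S_k,\qquad S_k=\int_0^\infty\rho_k(t)\,\Phi_{i\sqrt t}\,dt. \tag{1}$$
For $k>0$, the same formula gives its limit, the radiating Green function.

The angle between $k^{2\alpha}$ and $e^{\pm i\pi\alpha}$ stays away from zero, so $|\rho_k(t)|\le Ct^\alpha(t^\alpha+|k|^{2\alpha})^{-2}$. It follows that
$$|\widehat{S_k}(\xi)|\le C(|k|+|\xi|)^{-2\alpha},\qquad |\nabla^jS_k(x)|\le C_j|k|^{-4\alpha}|x|^{-d-2\alpha-j}\quad(j\ge0). \tag{2}$$
Indeed, $\int|\rho_k|(|\xi|^2+t)^{-1}dt$ is at most $\int|\rho_k|t^{-1}dt\le C|k|^{-2\alpha}$, and also at most $C\int t^{-\alpha}(|\xi|^2+t)^{-1}dt\le C|\xi|^{-2\alpha}$. For the second bound, integrate $|\rho_k(t)|\le Ct^\alpha|k|^{-4\alpha}$ against
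$$|\nabla^j\Phi_{i\sqrt t}(x)|\le C_j\,t^{-1}|x|^{-d-j}e^{-\sqrt t|x|/2}.$$

As in [1], the radiating solution is given by the Lippmann–Schwinger equation $u=G_k*(f-qu)$. For $g_k=qu\in L^2(U)$, this reads
$$(I+T_k)g_k=q\,(G_k*f),\qquad T_kg=q\,(G_k*g). \tag{3}$$
The solution is defined whenever $I+T_k$ is invertible on $L^2(U)$.

For $\operatorname{Im}k\ge0$ and $|k|\ge1$, each derivative of $G_k$ grows at most polynomially in $|k|$ on compact sets away from $0$. Each realization of $f$ has finite order. Hence, for these $k$,
$$\|q\,(G_k*f)\|_2\le C_f|k|^{N_f}, \tag{4}$$
with constants depending on the realization.

The first bound in (2) gives
$$\|q\,(S_k*g)\|_2\le C|k|^{1/2-2\alpha}\|g\|_2\qquad(|k|\ge1). \tag{5}$$
For bounded $q$ this follows from Plancherel's theorem. For $d=1$, use $\|S_k*g\|_\infty\le\|S_k\|_2\|g\|_2$ and $\alpha>1/4$.

Agmon's estimate [12] states that $\|\Phi_k*h\|_{L^2(B)}\le Ck^{-1}\|h\|_2$ for $h\in L^2(B)$ and $k\ge1$. Use it when $d\ge2$, and use $|\Phi_k|=1/(2k)$ when $d=1$. Together with (5), this gives, for real $k\ge1$,
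$$\|T_k\|\le Ck^{1-2\alpha},\qquad \|\gamma\,\Phi_k*(qw)\|_{L^2(B)}\le Ck^{1-2\alpha}\|w\|_{L^2(U)}. \tag{6}$$

By (2), $S_k$ does not contribute to the far field. Put $\nu=(d+1)/2-2\alpha$. The classical asymptotics of $\Phi_k$ give
$$u^\infty(\theta,k)=\frac{c_d}{\alpha}k^{\nu}F(\theta,k),\qquad F(\theta,k)=F_0(\theta,k)-\widehat{g_k}(k\theta),\qquad F_0(\theta,k)=\hat f(k\theta). \tag{7}$$
Consequently
$$A_K^c(\theta,\tau)=\frac1K\int_K^{2K}k^m(1+\tau/k)^\nu\,\overline{F(\theta,k)}\,F(\theta,k+\tau)\,dk. \tag{8}$$
The same formula gives $A_K^r$ if $\overline{F(\theta,k)}$ is replaced by $F(-\theta,k)$.

**Remark.** Theorem 3.1 of [1] would imply that convolution with $G_k$ has norm $O(k^{-2\alpha+\varepsilon})$ on $L^2(B)$ for every $\varepsilon>0$. This is false. For $d=1$ and $h=e^{ikx}\mathbf 1_{[0,1]}$, (1) and (2) give $G_k*h=\frac{i}{2\alpha}k^{1-2\alpha}e^{ikx}+O(k^{-4\alpha})$ on $[2,3]$. The bound $k^{1-2\alpha}$ also appears, for $d=3$, in [7].

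## 3. Three Gaussian lemmas

Fix $\chi\in C_c^\infty(V)$ equal to $1$ near $\overline D$. Since $\mathfrak C^c:H^{-m/2}\to H^{m/2}$ is bounded,
$$\|\langle f,\varphi\rangle\|_\Omega\le C\|\chi\varphi\|_{H^{-m/2}}\qquad(\varphi\in C^\infty(V)). \tag{9}$$

**Lemma 1.** *If $k\ge1$ and $v$ is a deterministic solution of $(\Delta+k^2)v=0$ in $V$, then*
$$\|\langle f,v\rangle\|_\Omega\le Ck^{-m/2}\|v\|_{L^2(V)}.$$

*Proof.* Fix an integer $j>|m|$. We have $(-\Delta)^jv=k^{2j}v$, so interior elliptic regularity gives $\|\chi v\|_{H^{2j}}\le Ck^{2j}\|v\|_{L^2(V)}$. The same equation gives
$$\|\chi v\|_{H^{-2j}}=k^{-2j}\|\chi\Delta^jv\|_{H^{-2j}}\le Ck^{-2j}\|v\|_{L^2(V)}.$$
Interpolate to $H^{-m/2}$ and apply (9). ∎

Call a random variable *quadratic* if it is an $L^2$ limit of polynomials of degree at most two in the variables $\langle f,\varphi\rangle$ and their conjugates. The equivalence of Gaussian moments [13, Chapters 3 and 5] states that, for quadratic $Y$,
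$$(\mathbb E|Y|^p)^{1/p}\le C_p\|Y\|_\Omega\qquad(2\le p<\infty). \tag{10}$$
The frequency averages below are quadratic, being limits of Riemann sums.

**Lemma 2.** *Let $P\subset\mathbb R^\ell$ be bounded. For $j\in\mathbb N$ and $y\in P$, let $Y_j(y)$ be quadratic, with $\|Y_j(y)\|_\Omega\le Cj^{-\varepsilon}$ for some $\varepsilon>0$. Suppose that, almost surely, the Lipschitz constant of $y\mapsto Y_j(y)$ grows at most polynomially in $j$. Then $\sup_P|Y_j|\to0$ almost surely.*

*Proof.* For $N\in\mathbb N$, choose a $j^{-N}$-net $P_{j,N}\subset P$ with $O(j^{N\ell})$ points. If $p\ge2$ and $p\varepsilon>N\ell+1$, then (10) gives
$$\mathbb E\sum_j\sum_{y\in P_{j,N}}|Y_j(y)|^p<\infty.$$
So, almost surely, $\max_{P_{j,N}}|Y_j|\to0$ for every $N$. For each realization, take $N$ larger than the degree of growth of the Lipschitz constants. ∎

Let $Z^c(k)$ and $Z^r(k)$ be the integrands in (8) and in its version for $A_K^r$, with $F$ replaced by $F_0$. Let $\lambda(k)$ be a deterministic continuous function with $|\lambda|\le1$. Only $\lambda\equiv1$ is needed for Theorems A and B.

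**Lemma 3.** *Almost surely, uniformly for $\theta\in\mathbb S^{d-1}$ and bounded $\tau\ge0$,*
$$\frac1K\int_K^{2K}\lambda(k)\big(Z^\bullet(k)-\widehat{\mu^\bullet}(\tau\theta)\big)\,dk\to0. \tag{11}$$

*Proof.* It suffices to treat $\tau\le\tau_0$ for each integer $\tau_0$, and $K\ge\tau_0$. The kernels of $\mathfrak C^\bullet$ are supported in $\overline D\times\overline D$, and $\mathfrak C^\bullet e^{i\xi\cdot x}=\sigma^\bullet(x,\xi)e^{i\xi\cdot x}$. So $\sigma^\bullet(\cdot,\xi)$ is supported in $\overline D$, and
$$\mathbb E\big[\overline{\hat f(\xi)}\hat f(\xi')\big]=\int\sigma^c(x,\xi)e^{i(\xi-\xi')\cdot x}dx,\qquad 
\mathbb E\big[\hat f(-\xi)\hat f(\xi')\big]=\int\sigma^r(x,\xi)e^{i(\xi-\xi')\cdot x}dx.$$
In particular, $\mathbb EZ^\bullet(k)=\widehat{\mu^\bullet}(\tau\theta)+O(1/k)$.

For $K\le|\xi|,|\xi'|\le3K$, one integration by parts bounds both integrals by $CK^{-m}\big(1+\big||\xi|-|\xi'|\big|\big)^{-1}$. Wick's formula for centered jointly Gaussian variables is
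$$\operatorname{Cov}(X_1X_2,X_3X_4)=\mathbb E[X_1\overline{X_3}]\,\mathbb E[X_2\overline{X_4}]+\mathbb E[X_1\overline{X_4}]\,\mathbb E[X_2\overline{X_3}].$$
It gives $|\operatorname{Cov}(Z^\bullet(k),Z^\bullet(l))|\le C(1+|k-l|)^{-2}$ for $k,l\in[K,2K]$. Integrating in $k$ and $l$, we see that the left side of (11) has $\|\cdot\|_\Omega$ norm $O(K^{-1/2})$.

Write $K=j+s$ and apply Lemma 2 with $y=(s,\theta,\tau)\in[0,1]\times\mathbb S^{d-1}\times[0,\tau_0]$. The Lipschitz hypothesis holds because $\hat f$ and $\nabla\hat f$ grow polynomially for each realization. ∎

## 4. Reciprocity and the proof of Theorem A

Since $G_k$ is even, the transpose of $T_k$ for the bilinear pairing is $T_k^tw=G_k*(qw)|_U$. When $I+T_k$ is invertible, define the deterministic functions
$$e_\theta(x)=e^{-ik\theta\cdot x},\qquad w=(I+T_k^t)^{-1}e_\theta,\qquad v=e_\theta-\gamma\,\Phi_k*(qw).$$
Then $(\Delta+k^2)v=0$ in $V$. By (3),
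$$\widehat{g_k}(k\theta)=\langle g_k,(I+T_k^t)w\rangle=\langle q\,(G_k*f),w\rangle=\langle f,G_k*(qw)\rangle.$$
The last step is valid because $qw\in L^1(U)$ and $G_k(x-y)$ is smooth near $\overline U\times\overline V$. Hence
$$F(\theta,k)=\langle f,v\rangle-\langle f,S_k*(qw)\rangle. \tag{12}$$

**Lemma 4.** *Suppose that for some $\varepsilon>0$, all large $k$, and all $\theta$ in a set $\Theta\subset\mathbb S^{d-1}$,*
$$\|(I+T_k)^{-1}\|\le Ck,\qquad\|w\|_{L^2(U)}\le C,\qquad\|v-\lambda(k)e_\theta\|_{L^2(V)}\le Ck^{-\varepsilon}.$$
*Then, almost surely,*
$$\sup_{\theta\in\Theta}\frac1K\int_K^{3K}k^m|F-\lambda F_0|^2\,dk\to0. \tag{13}$$

*Proof.* Subtract $\lambda F_0=\langle f,\lambda e_\theta\rangle$ from (12). Apply Lemma 1 to $v-\lambda e_\theta$. By (2), every derivative of $S_k*(qw)$ is $O(k^{-4\alpha})$ on $V$, so (9) controls the other term. Since $m<8\alpha$,
$$k^{m/2}\|F-\lambda F_0\|_\Omega\le C(k^{-\varepsilon}+k^{m/2-4\alpha})\le Ck^{-\delta}$$
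for some $\delta>0$.

For large $j$, put $Y_j(\theta)=j^{-1}\int_j^{6j}k^m|F-\lambda F_0|^2dk$. Minkowski's inequality and (10) with $p=4$ give $\|Y_j(\theta)\|_\Omega\le Cj^{-2\delta}$. By (3) and (4), $\|g_k\|_2$ grows at most polynomially for each realization. By (7), so do $F$, $F_0$ and their gradients in $\theta$. Lemma 2 therefore applies to $Y_j$. Finally, $[K,3K]\subset[j,6j]$ for $j=\lfloor K\rfloor$. ∎

**Proof of Theorem A.** Since $\alpha>1/2$, (6) gives $\|T_k\|\le1/2$ for large $k$. Thus
$$\|(I+T_k)^{-1}\|\le2,\qquad \|w\|_{L^2(U)}\le C,\qquad \|v-e_\theta\|_{L^2(V)}\le Ck^{1-2\alpha}.$$
So (13) holds with $\lambda\equiv1$ and $\Theta=\mathbb S^{d-1}$. Lemma 3 with $\tau=0$ shows that, almost surely,
$$\limsup_{K\to\infty}\ \sup_\theta\frac1K\int_K^{3K}k^m|F_0|^2dk<\infty. \tag{14}$$
For $\tau\le K$, both frequencies in (8) lie in $[K,3K]$. By (13), (14) and Cauchy–Schwarz, replacing $F$ by $F_0$ changes $A_K^c$ and $A_K^r$ by $o(1)$, uniformly for $\theta\in\mathbb S^{d-1}$ and bounded $\tau$. Lemma 3 gives the two limits. They determine $\mu^c$ and $\mu^r$ by Fourier inversion. ∎

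## 5. Uniqueness in the whole range: proof of Theorem B

**Continuation in $k$.** By (1) and (2), convolution with $G_k$ maps $L^2(U)$ to $H^{2\alpha}(B)$, holomorphically in $k\in\Sigma$. This space embeds compactly in $L^2(B)$, and in $L^\infty(B)$ if $d=1$. So $T_k$ is a holomorphic family of compact operators.

On the ray $\arg k=\pi/4$ we have $|\widehat{G_k}(\xi)|\le C(|k|+|\xi|)^{-2\alpha}$. The proof of (5) then gives $\|T_k\|\le C|k|^{1/2-2\alpha}\to0$ along this ray. By the analytic Fredholm theorem, $(I+T_k)^{-1}$ is meromorphic in $\Sigma$. This proves the first assertion. It also shows that $g_k$ is meromorphic in $\Sigma$. By (4), $\|g_k\|_2$ grows at most polynomially as $k\to\infty$ on the ray.

**Equality of the sources.** Put $h=f_1-f_2$. The convex sets $D$ and $U$ are at positive distance. So, for each $\theta$ in a nonempty open subset of $\mathbb S^{d-1}$, there is $c$ with
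$$\sup_U\theta\cdot x<c<\inf_D\theta\cdot x.$$
Consider the entire function of exponential type
$$H(k)=\langle h,e^{-ik(\theta\cdot x-c)}\rangle.$$
The location of $D$ gives $N$ and $\delta>0$ such that
$$|H(k)|\le C(1+|k|)^Ne^{-\delta|\operatorname{Im}k|}\qquad(\operatorname{Im}k\le0). \tag{15}$$
On the other hand, equality of the far fields, (7) and meromorphic continuation give
$$H(k)=\int_U(g_{1,k}-g_{2,k})\,e^{-ik(\theta\cdot x-c)}dx$$
in $\Sigma$, away from the poles. For $x\in U$ and $\operatorname{Im}k\ge0$, the exponential has modulus at most one. So $H$ is also polynomially bounded on the ray $\arg k=\pi/4$.

This ray divides the upper half-plane into two sectors of opening less than $\pi$. By the Phragmén–Lindelöf principle, a function of exponential type that is bounded on the sides of such a sector is bounded inside it. Apply this to $H(k)/(k+i)^{N'}$ with $N'$ large. Together with (15), it shows that $H$ is polynomially bounded on $\mathbb C$, hence a polynomial. By (15), $H(-it)\to0$ as $t\to+\infty$, so $H\equiv0$.

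Thus the entire function $\hat h$ vanishes on an open cone in $\mathbb R^d$, and $h=0$.

**Proof of (U).** We have shown that the data determine the realization of $f$, whatever $q$ is. They therefore determine $F_0$. By Lemma 3 with $\lambda\equiv1$, $F_0$ almost surely determines $\mu^c$ and $\mu^r$. ∎

## 6. The range $\alpha\le1/2$: proof of Theorem C

Here $T_k$ need not be small, and we must find the phase that $v$ acquires in crossing $U$. We use a standard estimate, proved by the multiplier method of Morawetz and Ludwig [14]; see also [15]. The case $Q=0$ is Agmon's estimate.

**Lemma 5.** *Let $B'=\{|x|<R\}$ and $k\ge1$. Let $Q\in C_c^1(B')$ be real, with $Q+x\cdot\nabla Q\le k^2/2$. If $z=\Phi_k*h$ with $h\in L^2(B')$, then*
$$k\|z\|_{L^2(B')}\le C_R\|(-\Delta-k^2+Q)z\|_{L^2(B')}.$$

*Proof.* Put $r=|x|$, $\ell(x)=\max(r,R)$, and
$$Mz=x\cdot\nabla z-ik\ell z+\tfrac{d-1}2z,\qquad J=2\operatorname{Re}(\overline{Mz}\,\nabla z)+(k^2|z|^2-|\nabla z|^2)x.$$
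Since $z\in H^2_{\rm loc}$, the product rule gives
$$\operatorname{div}J=-2\operatorname{Re}(\overline{Mz}\,h)+|\nabla z|^2+k^2|z|^2+2\operatorname{Re}(ik\bar z\,\nabla\ell\cdot\nabla z).$$
Outside $B'$, the right side is $|\nabla z-ikzx/r|^2\ge0$.

At infinity, $z=O(r^{-(d-1)/2})$ and $\nabla z-ikzx/r=O(r^{-(d+1)/2})$. Therefore
$$J\cdot\frac xr=r|\partial_rz-ikz|^2+(d-1)\operatorname{Re}\big(\bar z(\partial_rz-ikz)\big)-r|\nabla_{\rm tan}z|^2=O(r^{-d}),$$
and the flux through large spheres tends to zero. Integrating, we obtain
$$\mathcal E:=\int_{B'}\big(|\nabla z|^2+k^2|z|^2\big)\le2\operatorname{Re}\int_{B'}\overline{Mz}\,h.$$
Write $h=h_1-Qz$, where $h_1=(-\Delta-k^2+Q)z$. Since $Q$ is real, integration by parts gives
$$-2\operatorname{Re}\int\overline{Mz}\,Qz=\int(Q+x\cdot\nabla Q)|z|^2\le\mathcal E/2.$$
Also $\|Mz\|_{L^2(B')}\le C_R\mathcal E^{1/2}$. Hence $\mathcal E^{1/2}\le C_R\|h_1\|_2$. ∎

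**Lemma 6.** *Let $1/4<\alpha\le1/2$, and let $q\in C^2(\mathbb R^d)$ be real and satisfy (H1). Put*
$$\beta=\beta(k)=\frac{\gamma}{2k}=\frac{k^{1-2\alpha}}{2\alpha},\qquad a(x)=\exp\Big(-i\beta\int_0^\infty q(x+t\theta)\,dt\Big).$$
*For large $k$, $I+T_k$ is invertible and, uniformly in $\theta$,*
$$\|(I+T_k)^{-1}\|\le Ck^{1-2\alpha},\qquad\|w\|_{L^2(U)}\le C,\qquad\|v-ae_\theta\|_{L^2(B)}\le Ck^{1-4\alpha}.$$

*Proof.* Let $L=-\Delta-k^2+\gamma q$. Since $\gamma=o(k^2)$, Lemma 5 applies to $L$ for large $k$. By (2), convolution with $S_k$ has norm $O(k^{-2\alpha})$ on $L^2$.

*Step 1: invertibility.* Suppose $(I+T_k^t)\tilde w=h$, and put $\tilde z=-\gamma\Phi_k*(q\tilde w)$. Then
$$\tilde w=h+\tilde z-S_k*(q\tilde w)\ \text{ on }U,\qquad L\tilde z=\gamma q\big(S_k*(q\tilde w)-h\big).$$
Lemma 5 gives $\|\tilde w\|_2\le Ck^{1-2\alpha}\|h\|_2+Ck^{1-4\alpha}\|\tilde w\|_2$. Since $\alpha>1/4$, the last term can be absorbed. As $T_k$ is compact (Section 5), the Fredholm alternative and transposition prove the first bound. The same calculation for $w$ and $v$ gives
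$$w=v-S_k*(qw)\ \text{ on }U,\qquad Lv=\gamma q\,\big(S_k*(qw)\big). \tag{16}$$

*Step 2: an approximate solution.* We have
$$|a|=1,\qquad\theta\cdot\nabla a=i\beta qa,\qquad|\Delta a|\le C\beta^2\le Ck^{2-4\alpha}.$$
Choose $\eta\in C^\infty(\mathbb R)$ equal to $1$ on $[-r_0-1,\infty)$ and to $0$ on $(-\infty,-r_0-2]$. Evaluate $\eta$ and its derivatives at $\theta\cdot x$, and put $\psi=\eta\,(a-1)$.

We have $a(x)=1$ unless the ray $\{x+t\theta:t\ge0\}$ meets $B$. So $\psi$ is supported in $B'=\{|x|<2r_0+3\}$. Using $\gamma=2k\beta$, and $q=0$ on $\operatorname{supp}\eta'$, we compute
$$L\big(e_\theta(1+\psi)\big)=e_\theta\big(2ik\,\theta\cdot\nabla\psi-\Delta\psi+\gamma qa\big)=e_\theta\,(b-\eta\Delta a),$$
where $b=(2ik\eta'-\eta'')(a-1)$.

*Step 3: the cutoff error.* Put $p=\Phi_k*(e_\theta b)$, so that
$$p(x)=\int e^{ik(|x-y|-\theta\cdot y)}\,\big[e^{-ik|x-y|}\Phi_k(x-y)\big]\,b(y)\,dy.$$
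For $x\in B$ and $y\in\operatorname{supp}b$, we have $\theta\cdot(y-x)\le-1$. Hence $|x-y|\ge1$ and
$$\theta\cdot\nabla_y\big(|x-y|-\theta\cdot y\big)\le-1.$$
The bracket and each of its derivatives are bounded there, uniformly in $k$. For $d=2$ this uses the standard bound $|\partial_t^j(e^{-it}H_0^{(1)}(t))|\le C_jt^{-1/2-j}$ for $t\ge1$.

Moreover $(\theta\cdot\nabla)^jb=O(k)$ for every $j$, because $a$ is constant in the direction $\theta$ near $\operatorname{supp}b$. Three integrations by parts in this direction give $p=O(k^{-2})$ on $B$.

*Step 4: conclusion.* Put $z=v-e_\theta(1+\psi)+p$. It has the form required in Lemma 5, since the compactly supported function $e_\theta\psi$ equals $\Phi_k*(-\Delta-k^2)(e_\theta\psi)$. By (16) and Step 2,
$$Lz=\gamma q\,\big(S_k*(qw)\big)+e_\theta\,\eta\Delta a+\gamma qp.$$
Thus $\|Lz\|_2\le Ck^{2-4\alpha}(1+\|w\|_2)$. On $B$ we have $z=v-ae_\theta+p$, so Lemma 5 gives
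$$\|v-ae_\theta\|_{L^2(B)}\le Ck^{1-4\alpha}(1+\|w\|_2).$$
The first identity in (16) now yields $\|w\|_2\le C+o(1)\|w\|_2$. The two remaining bounds follow. ∎

**Proof of Theorem C(a).** Choose $V$ inside the half-space $\{x\cdot n>\sup_{y\in U}y\cdot n\}$. If $\theta\cdot n\ge0$, rays from $V$ in the direction $\theta$ miss $U$, so $a=1$ on $V$. Lemmas 6 and 4 give (13) with $\lambda\equiv1$ and $\Theta=\{\theta\cdot n\ge0\}$. The average $A_K^c(\theta,\tau)$ involves only the direction $\theta$. So (14), Cauchy–Schwarz and Lemma 3 give (C), as in Section 4. ∎

**Proof of Theorem C(b).** Fix a bounded open set $V\supset\overline D$, and write $x=sn+x'$ with $x'\perp n$. Let $q(x)=\kappa(s)\zeta(x')$, where:

- $\kappa\in C_c^\infty(\mathbb R)$ is real, has integral $\pi$, and is supported in $\{s<\inf_Vx\cdot n-1\}$;
- $\zeta\in C_c^\infty(n^\perp)$ is real and equals $1$ on the projection of $V$ to $n^\perp$. This factor is omitted if $d=1$.

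Let $U$ be a bounded open box that contains $\operatorname{supp}q$ and lies in $\{s<\inf_Vx\cdot n-1\}$.

On $V$, we have $a=1$ for $\theta=n$, and $a=e^{-i\pi\beta(k)}$ for $\theta=-n$. By Lemmas 6 and 4, (13) holds for $\theta=n$ with $\lambda\equiv1$, and for $\theta=-n$ with $\lambda=e^{-i\pi\beta}$. By (14), Cauchy–Schwarz and Lemma 3, almost surely
$$A_K^r(n,\tau)=\widehat{\mu^r}(\tau n)\cdot\frac1K\int_K^{2K}e^{-i\pi\beta(k)}dk+o(1).$$
If $\alpha=1/2$, then $\beta\equiv1$ and the last average equals $-1$. If $\alpha<1/2$, then $\beta'(k)=\frac{1-2\alpha}{2\alpha}k^{-2\alpha}$. One integration by parts shows that the average is $O(K^{2\alpha-1})$, which tends to $0$. ∎
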